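\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tV}{\tilde V}
\newcommand{\AV}{\widetilde{\mathcal V}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dt}{\partial_\tau}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Asymptotic reduced volume without curvature bounds]
{The asymptotic reduced volume of the Ricci flow without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

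\begin{document}

\begin{abstract}
We prove that Perelman's reduced volume and the local monotone quantity of
Ecker, Knopf, Ni and Topping have the same limit on every complete ancient
Ricci flow, with no assumption on the curvature. The logarithm of this number
is also the limit of the Nash entropy, of the $\mathcal W$-entropy and of the
$\nu$-functional. This answers questions of Yokota and of Ni. The starting
point is a quadratic lower bound for the reduced distance whose constants
depend only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g(\tau))$, $\tau\in[0,\infty)$, be an ancient solution to the Ricci
flow written in backward time, so that $\dt g=2\Ric$. We call it
\emph{complete} if every $g(\tau)$ is complete.

Several monotone quantities are attached to a point $p\in M$. Let $\ell$ be
the reduced distance from $(p,0)$, let $K=(4\pi\tau)^{-n/2}e^{-\ell}$, and let
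$R$ be the scalar curvature. Perelman's reduced volume \cite{P} and the local
quantity of Ecker, Knopf, Ni and Topping \cite{EKNT} are
\[
\tV(\tau)=\int_M K\,d\mu_\tau,\qquad
I(r)=\frac1{r^n}\iint_{\{K>r^{-n}\}}
\bigl(|\nabla\ell|^2+R\log(Kr^n)\bigr)\,d\mu\,d\tau .
\]
The conjugate heat kernel based at $(p,0)$ gives two more, the Nash entropy
$\cN(\tau)$ and Perelman's entropy $\cW(\tau)$. Each time slice also has its
logarithmic Sobolev constant, Perelman's functional $\nu(g(\tau))$.

Yokota \cite[Theorem 1]{Yo2} proved that $\tV$ and $I$ have the same limit at
infinity when the curvature is bounded. He asked whether a lower Ricci bound
suffices. Earlier, Ni \cite{Ni} had asked whether $\lim\cW=\log\lim\tV$ for
ancient solutions. Both are instances of one question.
\begin{quotation}
\emph{Do all these quantities define the same invariant of an ancient
solution?}
\end{quotation}
We show that they do, assuming only completeness.

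\begin{thm}\label{main0}
Let $(M^n,g(\tau))$, $\tau\in[0,\infty)$, be any complete ancient solution to
the Ricci flow, and let $p\in M$. Then the quantities above are well defined,
and
\begin{equation}\label{eq:main0}
\lim_{\tau\to\infty}\tV(\tau)=\lim_{r\to\infty}I(r)
=\lim_{\tau\to\infty}e^{\cN(\tau)}=\lim_{\tau\to\infty}e^{\cW(\tau)}
=\inf_{\tau\ge0}e^{\nu(g(\tau))}.
\end{equation}
\end{thm}

The common value is the \emph{asymptotic reduced volume} $\AV(g)\in[0,1]$. The
collapsed case $\AV(g)=0$ is included. We obtain \eqref{eq:main0} from
inequalities which hold at every finite scale; see Theorems \ref{thm:I} and
\ref{thm:ent}.

Ni's question was answered by Xu \cite{Xu} for Type I $\kappa$-solutions, by
Y.~Zhang \cite{Zy} for noncollapsed solutions with bounded nonnegative
curvature operator, and by Ma and Zhang \cite{MZ} under a Harnack-type
assumption. The closest results we know are those of Chan, Ma and Zhang, who
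assume bounded curvature on compact time intervals. They proved
$\lim\cN=\lim\cW=\log\AV(g)$ when a blow-down sequence converges smoothly to a
complete flow \cite[Corollary 1.2]{CMZ1}, and $\inf\nu=\lim\cN$ when $\cN$ is
bounded \cite{CMZ2}. Our proof of Theorem \ref{main0} takes no blow-down limit.

Without a lower Ricci bound, even the existence of minimal $\cL$-geodesics
needs proof, because a curve of bounded $\cL$-length might run off to
infinity. Cheng and Zhang \cite{CZ} therefore worked under a hypothesis which
they called $\cL$-completeness. Huang and Peng \cite{HP1,HP2} recently
bypassed that hypothesis in their pseudolocality theorems, by proving entropy
monotonicity without curvature bounds. We show in Theorem \ref{thm:dist} that
such an escape never happens. As an application, the lower Ricci bound can be
removed from Yokota's gap theorem \cite{Yo1}.

\begin{cor}\label{cor:gap}
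For each $n\ge2$ there is $\epsilon_n>0$ such that the static Euclidean space
is the only $n$-dimensional complete ancient Ricci flow with
$\AV(g)>1-\epsilon_n$.
\end{cor}

Section 2 contains the definitions, given for super Ricci flows as in
\cite{Yo2}, and some facts about the heat equation. The general results are
stated in Section 3 and proved in Section 4.

\section{Definitions}

Let $M$ be a connected manifold without boundary, of dimension $n\ge2$, and
fix $p\in M$. Let $g(\tau)$, $\tau\in[0,\infty)$, be a smooth family of
complete metrics, with distance $d_\tau$, balls $B_\tau(x,r)$ and volume
element $d\mu=d\mu_\tau$. Put
\[
h:=\tfrac12\dt g,\qquad H:=\operatorname{tr}h,\qquad \Box:=-\dt-\Delta .
\]
Thus $\dt\,d\mu=H\,d\mu$, and $\Box$ is the heat operator in forward time. The
following conditions from \cite{Yo1,Yo2} are in force from now on.

\begin{as}\label{as}
We have $h\le\Ric$, \ $2\operatorname{div}h=dH$, \ and \ $\Box H\ge2|h|^2$.
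\end{as}

They hold for Ricci flows, where $H=R$, and for static metrics with
$\Ric\ge0$. For a complete ancient flow they imply
\[
H\ge0
\]
by \cite{Ch} and \cite[Proposition A.2]{Yo1}. We use this throughout.

\begin{defi}[\cite{P}, \cite{EKNT}]
For a curve $\gamma:[0,\bar\tau]\to M$ let
\[
\cL(\gamma):=\int_0^{\bar\tau}\sqrt\tau\,
\bigl(|\gamma'|^2_{g(\tau)}+H(\gamma(\tau),\tau)\bigr)\,d\tau .
\]
Let $L(q,\bar\tau)\ge0$ be the infimum of $\cL$ over curves from $p$ to $q$.
Put $\ell:=L/(2\sqrt\tau)$ and $K:=(4\pi\tau)^{-n/2}e^{-\ell}$. For a function
$\phi\ge0$ on space-time set
\begin{align*}
\tV^\phi(\tau)&:=\int_MK\phi\,d\mu_\tau,\\
I^\phi(r)&:=\frac1{r^n}\iint_{\{K>r^{-n}\}}
\bigl(|\nabla\ell|^2+H\log(Kr^n)\bigr)\phi\,d\mu\,d\tau .
\end{align*}
The superscript is omitted if $\phi\equiv1$. We show in Lemma \ref{lem:pde}
that $\ell$ is locally Lipschitz, so these integrals make sense.
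\end{defi}

Let $G(x,\sigma;y,\tau)$, $\sigma<\tau$, be the minimal heat kernel of $\Box$.
It is the increasing limit of the Dirichlet heat kernels of a smooth
exhaustion of $M$ \cite[Theorem 24.40]{V3}.

\begin{defi}
Write $u:=G(p,0;\cdot,\cdot)=(4\pi\tau)^{-n/2}e^{-f}$ and
$dm_\tau:=u\,d\mu_\tau$, and set
\[
\cN(\tau):=\int_Mf\,dm_\tau-\frac n2,\qquad
\cW(\tau):=\int_M\bigl[\tau(|\nabla f|^2+H)+f-n\bigr]dm_\tau .
\]
For $a>0$ and a function $v$ with $\int v^2d\mu_\tau=1$ let
\[
W_\tau(v,a):=\int_M\bigl[a(4|\nabla v|^2+Hv^2)-v^2\log v^2\bigr]d\mu_\tau
-\frac n2\log(4\pi a)-n .
\]
We denote by $\nu(\tau)$ the infimum of $W_\tau(v,a)$ over all $a>0$ and all
such $v$ which are Lipschitz and compactly supported. For a Ricci flow this is
$\nu(g(\tau))$.
\end{defi}

We next collect what we need about the heat equation. Put
$\rho(x,\tau):=d_\tau(p,x)$. As $\tau\to\tau_1$, the metrics $g(\tau)$
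converge uniformly on the compact ball $\bar B_{\tau_1}(p,2A)$. This ball
therefore contains $\bar B_\tau(p,A)$ for $\tau$ near $\tau_1$. It follows
that $\rho$ is continuous, and proper on each $M\times[0,T]$.

The following maximum principle comes from Chen's localization argument
\cite{Ch}; for Ricci flows see \cite[Proposition 2.2 and Lemma 2.3]{HP1}. We
include the proof to cover super Ricci flows.

\begin{prop}\label{prop:max}
Let $F$ be smooth on $M\times[0,T]$ with $F(\cdot,T)\le B$, where $B\ge0$.
\begin{enumerate}
\item If $\Box F\le-cF^2$ wherever $F>0$, for some $c>0$, then
$F\le\min\{B,\,1/(c(T-\tau))\}$.
\item If $F$ is bounded above and $\Box F\le0$, then $F\le B$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $\rho(x,\tau)\ge1$, and let $\gamma(s)$ be a unit speed minimal
$g(\tau)$-geodesic from $p$ to $x$. As in \cite[Lemma 8.3]{P}, vary $\gamma$
by $\min\{s,1\}$ times parallel fields. The lengths of the resulting curves
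give a smooth upper barrier $\bar\rho$ for $\rho$ at $(x,\tau)$. At that point
$|\nabla\bar\rho|=1$ and
\[
(\dt+\Delta)\bar\rho\le n-1+
\int_\gamma\bigl(h-\min\{s,1\}^2\Ric\bigr)(\gamma',\gamma')\,ds\le C_0 .
\]
Since $h\le\Ric$, the constant $C_0$ depends only on $n$ and on the curvature
in the compact set $\{\rho\le1,\ \tau\le T\}$.

Take a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,2]$,
$\chi=0$ on $[3,\infty)$ and $(\chi')^2\le C\chi$. For $k\ge1$ the function
$\eta=\chi(\rho/k)$ has compact support. Where it is positive, it satisfies
$\Box\eta+2|\nabla\eta|^2/\eta\le C/k$ in the barrier sense.

In (1) we may assume $B>0$. Put $s=T-\tau+1/(cB)$. At $\tau=T$ we have
$s\eta F\le1/c$. At a positive maximum of $s\eta F$ with $\tau<T$ we have
$\eta\nabla F=-F\nabla\eta$, and so
\[
0\le\Box(s\eta F)\le \eta F-cs\eta F^2+CsF/k .
\]
Thus $cs\eta F\le1+Cs/k$ there. Letting $k\to\infty$ gives $F\le1/(cs)$
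everywhere, which proves (1). For (2), apply (1) to $e^{\tau-T}(F-B)$.
\end{proof}

Let $\psi_0$ be constant, or smooth with compact support. Then
\begin{equation}\label{eq:psi}
\psi(x,\tau):=\int_MG(x,\tau;\cdot,T)\,\psi_0\,d\mu_T
\end{equation}
is a bounded solution of $\Box\psi=0$, smooth on $M\times[0,T]$, with
$\psi(\cdot,T)=\psi_0$. Taking $\psi_0=1$, we see from Proposition
\ref{prop:max} that $m_T$ is a probability measure, a result of Kuwada and
Philipowski \cite{KP}.

Suppose that $S$ is locally Lipschitz and bounded below on $M\times(0,T]$, and
that $\Box S\ge0$ weakly. Then
\begin{equation}\label{eq:super}
\int_MS(\cdot,T)\,dm_T\le\liminf_{\sigma\to0}S(p,\sigma).
\end{equation}
Indeed, after adding a constant we have $S\ge0$. Comparison with Dirichlet
solutions gives $\int G(p,\sigma;\cdot,T)S\,d\mu_T\le S(p,\sigma)$, and
Fatou's lemma applies.

Finally, $u(\cdot,\tau)$ is bounded for each $\tau>0$. The Dirichlet kernels
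$u_j$ solve $\dt u_j=\Delta u_j-Hu_j$, have mass at most $1$, and vanish at
time $0$ away from $p$. Local parabolic estimates bound them on
$\partial U\times(0,\tau]$, uniformly in $j$, where $U$ is a small ball around
$p$. Since $H\ge0$, the maximum principle gives the same bound outside $U$.

\section{Main result}

The first statement takes the place of the curvature bounds in \cite{Yo2}.
Estimates of this shape are familiar for ancient solutions with bounded
nonnegative curvature operator \cite{Ye}, where they rest on Hamilton's
Harnack inequality.

\begin{thm}\label{thm:dist}
Let $(M^n,g(\tau))$, $\tau\in[0,\infty)$, be complete and satisfy Assumption
\ref{as}. Then for all $q,q'\in M$ and $\tau>0$,
\begin{equation}\label{eq:dist}
d_\tau(q,q')\le6\sqrt\tau\,
\Bigl(\sqrt{\ell(q,\tau)+n}+\sqrt{\ell(q',\tau)+n}\Bigr).
\end{equation}
\end{thm}

The constant curve shows that $\ell(p,\cdot)$ is bounded on $(0,T]$. Hence
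\begin{equation}\label{eq:rho}
\rho\le C_T\bigl(1+\sqrt{\tau\ell}\bigr)\qquad\text{on }M\times(0,T].
\end{equation}

The general form of Yokota's theorem compares $\tV^\phi$ with $I^\phi$. It
assumes that $|h|$ and $|\nabla H|$ are bounded on compact time intervals, and
that $\phi$, $|\nabla\phi|^2$ and $\dt\phi$ have mild, for instance quadratic,
growth. We keep only a condition on $\phi$ itself: for some $\beta\in[0,1)$,
\begin{equation}\label{eq:growth}
N_\tau:=\sup_{M\times(0,\tau]}\phi\,e^{-\beta\ell}<\infty
\qquad\text{for all }\tau>0 .
\end{equation}
By \eqref{eq:rho}, this holds whenever $\phi$ grows at most exponentially in
$\rho$, locally uniformly in time.

\begin{thm}\label{thm:I}
Let $(M^n,g(\tau))$ be as in Theorem \ref{thm:dist}. Let $\phi\ge0$ be a
locally Lipschitz function on $M\times[0,\infty)$ which satisfies
\eqref{eq:growth}, with $(\dt+\Delta)\phi\le0$ weakly. Then $\tV^\phi$ and
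$I^\phi$ are nonincreasing and at most $\phi(p,0)$. For all $r,\tau>0$ and
$0<\kappa<1-\beta$,
\begin{equation}\label{eq:I}
\tV^\phi\Bigl(\frac{r^2}{4\pi}\Bigr)\le I^\phi(r)\le
\tV^\phi(\tau)+C(n,\beta,\kappa)\,N_\tau\Bigl(\frac\tau{r^2}\Bigr)^{\kappa n/2}.
\end{equation}
In particular,
$\lim_{\tau\to\infty}\tV^\phi(\tau)=\lim_{r\to\infty}I^\phi(r)$.
\end{thm}

For $\phi\equiv1$ we may take $\beta=0$ and $N_\tau=1$, so the error term is
independent of the flow.

\begin{thm}\label{thm:ent}
Let $(M^n,g(\tau))$ be as in Theorem \ref{thm:dist}, and put
$\AV(g):=\lim_{\tau\to\infty}\tV(\tau)$. For every $\tau>0$ the integrals
defining $\cN(\tau)$ and $\cW(\tau)$ converge absolutely, and
\begin{equation}\label{eq:chain}
\log\AV(g)\le\nu(\tau)\le\cW(\tau)\le\cN(\tau)\le\log\tV(\tau).
\end{equation}
The first inequality also holds at $\tau=0$.
\end{thm}

Letting $\tau\to\infty$ in \eqref{eq:chain} and using Theorem \ref{thm:I}, we
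obtain Theorem \ref{main0}. We also get
$\log\AV(g)=\lim_{\tau\to\infty}\nu(\tau)$. Hence $\AV(g)$ depends neither on
the base point nor on the base time, and the first inequality in
\eqref{eq:chain} is a logarithmic Sobolev inequality with the best constant
valid on all time slices.

For a static metric with $\Ric\ge0$, the number $\AV(g)$ is the asymptotic
volume ratio. In that case we recover Ni's formula for $\lim\cW$ \cite{Ni} and
the sharp logarithmic Sobolev inequality of \cite{BKT}.

\section{Proof}

We begin with a bound for the Laplacian of a heat solution in terms of $H$
alone. The idea is due to Bamler and Zhang \cite[Lemma 3.1]{BZ}. For complete
Ricci flows, the first two estimates below are in \cite[Lemma 3.1]{HP2}. The
third does not involve second derivatives of $\psi_0$, so it can be applied to
distance functions.

\begin{lem}\label{lem:heat}
Let $\psi_0\in C_c^\infty(M)$ satisfy $|\nabla\psi_0|_{g(T)}\le\Lambda$, and
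define $\psi$ by \eqref{eq:psi}. Then on $M\times[0,T)$,
\begin{gather*}
|\nabla\psi|\le\Lambda,\qquad
|\Delta\psi|\le\sup|\Delta_{g(T)}\psi_0|+2\Lambda\sqrt H,\\
|\Delta\psi|\le2\Lambda\sqrt{H+\frac n{T-\tau}} .
\end{gather*}
\end{lem}

\begin{proof}
The Bochner formula and Assumption \ref{as} give
\begin{equation}\label{eq:evol}
\Box|\nabla\psi|^2\le-2|\nabla^2\psi|^2,\qquad
\Box\Delta\psi=2\la h,\nabla^2\psi\ra .
\end{equation}
By scaling we may assume $|\psi|\le1$. Then $F=(8+\psi^2)|\nabla\psi|^2$
satisfies
\[
\Box F\le-16|\nabla^2\psi|^2-2|\nabla\psi|^4+8|\nabla\psi|^2|\nabla^2\psi|
\le-|\nabla\psi|^4\le-F^2/81 .
\]
Proposition \ref{prop:max}(1) shows that $|\nabla\psi|$ is bounded, and then
(2) gives $|\nabla\psi|\le\Lambda$.

For $\epsilon>0$ put
$Q=\pm\Delta\psi-\epsilon H+\epsilon^{-1}(|\nabla\psi|^2-\Lambda^2)$. Then
$Q\le|\Delta\psi|$. Wherever $Q>0$,
\[
\Box Q\le2|h||\nabla^2\psi|-2\epsilon|h|^2-\frac2\epsilon|\nabla^2\psi|^2
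\le-\frac1\epsilon|\nabla^2\psi|^2\le-\frac{Q^2}{n\epsilon}.
\]
By Proposition \ref{prop:max}(1),
\[
|\Delta\psi|\le\epsilon H+\frac{\Lambda^2}\epsilon
+\min\Bigl\{\sup|\Delta_{g(T)}\psi_0|,\ \frac{n\epsilon}{T-\tau}\Bigr\}.
\]
This holds for every $\epsilon>0$, so we may optimize $\epsilon$ at each point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Let $\psi$ be as in Lemma \ref{lem:heat}, and let $\gamma:[0,T]\to M$ join $p$
to $q$. We integrate the derivative of $\psi(\gamma(\tau),\tau)$ and use
$\dt\psi=-\Delta\psi$ and the Cauchy--Schwarz inequality:
\begin{align*}
\Bigl|\psi_0(q)-\int_M\psi_0\,dm_T\Bigr|
&\le\Lambda\int_0^T\Bigl(|\gamma'|+2\sqrt H+2\sqrt{\frac n{T-\tau}}\Bigr)d\tau\\
&\le\Lambda\Bigl(\bigl(10\sqrt T\,\cL(\gamma)\bigr)^{1/2}+4\sqrt{nT}\Bigr).
\end{align*}
The infimum of the right-hand side over $\gamma$ is
\[
\Lambda\sqrt T\,\bigl(\sqrt{20\,\ell(q,T)}+4\sqrt n\bigr)
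\le6\Lambda\sqrt{T(\ell(q,T)+n)} .
\]
Let $\psi_0$ converge uniformly to $(k-d_T(q,\cdot))_+$ with $\Lambda\to1$,
and then let $k\to\infty$. We obtain
\[
\int_Md_T(q,\cdot)\,dm_T\le6\sqrt{T(\ell(q,T)+n)} .
\]
Adding the same estimate for $q'$ proves \eqref{eq:dist}.
\end{proof}

Theorem \ref{thm:dist} applies with any base point $(x,\tau_0)$. Taking $q'=x$
and using the properness of $\rho$, we get the following confinement property.
\begin{itemize}
\item[(C)] Let $Z\subset M$ be compact and let $T,A<\infty$. All curves
$\gamma:[\tau_0,\bar\tau]\to M$ with $\bar\tau\le T$, $\gamma(\tau_0)\in Z$ and
$\int\sqrt{\tau-\tau_0}\,(|\gamma'|^2+H)\,d\tau\le A$ lie in one compact
subset of $M$.
\end{itemize}

With (C), Perelman's computations become local. We need them also for a
reduced distance which starts from a function instead of a point, so we treat
two kinds of initial data together.
\begin{itemize}
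\item[(i)] Let $\tau_0=a=0$. Put $L_0(p)=0$ and $L_0=\infty$ elsewhere, and
put $V_0=1$.
\item[(ii)] Let $\tau_0\ge0$ and $a>0$. Let $\Omega\subset M$ be a relatively
compact domain. Let $f_0\in C^\infty(\Omega)$ tend to $\infty$ at
$\partial\Omega$ and satisfy, at time $\tau_0$,
\begin{equation}\label{eq:f0}
a(2\Delta f_0-|\nabla f_0|^2+H)+f_0-n=0 .
\end{equation}
Put $L_0=2\sqrt a\,f_0$ in $\Omega$ and $L_0=\infty$ elsewhere, and put
$V_0=\int_\Omega(4\pi a)^{-n/2}e^{-f_0}d\mu_{\tau_0}$.
\end{itemize}
In both cases $L_0$ is bounded below and has compact sublevel sets. Write
$\theta=\tau-\tau_0+a$. For $\bar\tau>\tau_0$ define
\[
\hat L(q,\bar\tau):=\inf_{\gamma(\bar\tau)=q}\Bigl\{L_0(\gamma(\tau_0))
+\int_{\tau_0}^{\bar\tau}\sqrt\theta\,(|\gamma'|^2+H)\,d\tau\Bigr\},
\]
and call the expression in braces the \emph{action} of $\gamma$. Put
\[
\hat\ell:=\frac{\hat L}{2\sqrt\theta},\qquad
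\hat K:=(4\pi\theta)^{-n/2}e^{-\hat\ell},\qquad
\hat V(\tau):=\int_M\hat K\,d\mu_\tau .
\]
In case (i) these are $\ell$, $K$ and $\tV$. Since $\theta\ge\tau-\tau_0$,
property (C) confines curves of bounded action in both cases.

\begin{lem}[cf.\ {\cite[\S7]{P}}, \cite{To}, \cite{Yo1}]\label{lem:pde}
The function $\hat\ell$ is locally Lipschitz on $M\times(\tau_0,\infty)$, and
\begin{gather}
\dt\hat L=\sqrt\theta\,(H-|\nabla\hat\ell|^2)
\quad\text{almost everywhere},\label{eq:HJ}\\
\theta(2\Delta\hat\ell-|\nabla\hat\ell|^2+H)+\hat\ell-n\le0
\quad\text{weakly on each time slice}.\label{eq:ell}
\end{gather}
\end{lem}

\begin{proof}
Let $(q,\bar\tau)$ range over a compact subset of $M\times(\tau_0,\infty)$. By
(C), all almost minimizing curves lie in one compact set. In case (ii) their
initial points lie in a compact subset of $\Omega$. In the parameter
$s=\sqrt\theta$ the Lagrangian is $\frac12|d\gamma/ds|^2+2s^2H$. The direct
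method therefore gives smooth minimizers. Their velocity $X=\gamma'$ satisfies
\begin{equation}\label{eq:geod}
\nabla_XX=\tfrac12\nabla H-2h(X)-X/(2\theta),
\end{equation}
with $X(\tau_0)=\nabla f_0$ in case (ii). The bound on the action and
Gronwall's inequality bound $\sqrt\theta\,|X|$ uniformly.

Moving the final part of a minimizer produces upper barriers for $\hat L$, on
neighbourhoods of uniform size and with uniform $C^2$ bounds. So $\hat L$ is
locally semiconcave, and hence locally Lipschitz. At a point of
differentiability, the first variation gives $\nabla\hat L=2\sqrt\theta X$ and
$\dt\hat L+\la\nabla\hat L,X\ra=\sqrt\theta(|X|^2+H)$. This proves
\eqref{eq:HJ}.

Fix a minimizer $\gamma$ ending at $(q,\bar\tau)$, and put
$\bar\theta=\theta(\bar\tau)$. Choose a $g(\tau)$-orthonormal frame $e_i$
along $\gamma$ with $\nabla_Xe_i=-h(e_i)$. For small $y\in\mathbb R^n$
consider the curve
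\[
\tau\mapsto\exp^{g(\tau)}_{\gamma(\tau)}
\Bigl((\theta/\bar\theta)^{1/2}\sum_iy_ie_i\Bigr).
\]
Its action, as a function of the endpoint, is a smooth upper barrier $U$ for
$\hat L(\cdot,\bar\tau)$ at $q$. In the second variation, the terms containing
$\nabla h$ sum to a multiple of $(2\operatorname{div}h-dH)(X)=0$. What remains
is
\begin{multline*}
\bar\theta\,\Delta U(q)=2a^{3/2}\Delta f_0(\gamma(\tau_0))\\
+\int_{\tau_0}^{\bar\tau}\theta^{3/2}
\Bigl(\Delta H-2\Ric(X,X)+2\Bigl|h-\frac g{2\theta}\Bigr|^2\Bigr)d\tau ,
\end{multline*}
where the first term is absent in case (i). By Assumption \ref{as}, the
integrand is at most
\begin{equation}\label{eq:integrand}
\theta^{3/2}\Bigl(-\dt H-2h(X,X)-\frac{2H}\theta+\frac n{2\theta^2}\Bigr).
\end{equation}
By \eqref{eq:geod} we have
$\frac d{d\tau}(|X|^2-H)=-\dt H-2h(X,X)-|X|^2/\theta$ along $\gamma$. So
\eqref{eq:integrand} equals
\[
\frac d{d\tau}\Bigl[\theta^{3/2}(|X|^2-H)+n\sqrt\theta\Bigr]
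-\frac12\sqrt\theta\,(|X|^2+H).
\]
The last term integrates to $-\frac12\hat L(q,\bar\tau)+\frac12L_0(\gamma(\tau_0))$.
In case (i) all the terms at $\tau_0$ vanish. In case (ii) they add up to
$\sqrt a$ times the left-hand side of \eqref{eq:f0}, which is zero. Hence
\[
\bar\theta\,\Delta U\le\bar\theta^{3/2}(|X|^2-H)+n\bar\theta^{1/2}
-\tfrac12\hat L\qquad\text{at }(q,\bar\tau).
\]
This gives \eqref{eq:ell} wherever $\hat\ell(\cdot,\bar\tau)$ is twice
differentiable, and so almost everywhere. The singular part of the Laplacian
of a semiconcave function is nonpositive, so \eqref{eq:ell} holds weakly.
\end{proof}

Two combinations of \eqref{eq:HJ} and \eqref{eq:ell} will be used. The first
is the weak inequality
\begin{equation}\label{eq:Lbar}
(\dt+\Delta)(4\tau\ell)\le2n .
\end{equation}
The second is $(\dt-\Delta+H)\hat K\le0$. That is, for almost every $\tau$ and
all compactly supported Lipschitz functions $\xi\ge0$,
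\begin{equation}\label{eq:sub}
\int_M\bigl[(\dt\hat K+H\hat K)\,\xi+\la\nabla\hat K,\nabla\xi\ra\bigr]d\mu_\tau\le0 .
\end{equation}

\begin{lem}\label{lem:mono}
Let $\tau_1>\tau_0$, and let $\xi\ge0$ be locally Lipschitz on
$M\times[\tau_1,\infty)$ with $\dt\xi+\la\nabla\hat\ell,\nabla\xi\ra\le0$
almost everywhere. Then $\int\xi\hat K\,d\mu_\tau$ is nonincreasing for
$\tau\ge\tau_1$. In particular $\hat V$ is nonincreasing. Moreover
$\hat V\le V_0$.
\end{lem}

\begin{proof}
By \eqref{eq:HJ},
\begin{equation}\label{eq:along}
\dt\hat L+\la\nabla\hat\ell,\nabla\hat L\ra
=\sqrt\theta\,(|\nabla\hat\ell|^2+H)\ge0 .
\end{equation}
Put $\eta_k=\min\{1,(k-\hat L)_+\}$. Then $\eta_k\xi$ satisfies the same
differential inequality as $\xi$. On bounded time intervals it is supported in
a fixed compact set, by (C). Now \eqref{eq:sub} gives
\[
\frac d{d\tau}\int_M\eta_k\xi\hat K\,d\mu\le\int_M\hat K
\bigl[\dt(\eta_k\xi)+\la\nabla\hat\ell,\nabla(\eta_k\xi)\ra\bigr]d\mu\le0 .
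\]
Letting $k\to\infty$ proves the monotonicity.

For the last assertion it is enough to show that
$\limsup_{\tau\to\tau_0}\int\eta_k\hat K\,d\mu_\tau\le V_0$ for each $k$.
Curves on $[\tau_0,\tau]$ of bounded action lie in a fixed compact set. By the
Cauchy--Schwarz inequality, their lengths tend to $0$ as $\tau\to\tau_0$. In
case (i) the support of $\eta_k(\cdot,\tau)$ therefore shrinks to $p$, and on
it $\ell\ge(1-o(1))\,d_0(p,\cdot)^2/(4\tau)$. So the upper limit is at most
$1$. In case (ii) we get $\liminf_{\tau\to\tau_0}\hat L\ge L_0$ pointwise,
because $L_0$ is lower semicontinuous. As $\hat K$ is bounded, the claim
follows from Fatou's lemma.
\end{proof}

The next estimate replaces the pointwise bounds on $\nabla\ell$ and $\dt\ell$
which are derived in \cite{Yo2} from the curvature assumption.

\begin{lem}\label{lem:int}
For $0<\alpha\le1$ and $T>0$,
\[
\frac\alpha2\int_0^T\!\!\int_Me^{-\alpha\ell}(|\nabla\ell|^2+H)\,d\mu\,d\tau
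\le\int_Me^{-\alpha\ell}d\mu_T\le\alpha^{-n}(4\pi T)^{n/2}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:HJ},
\[
\dt\bigl(e^{-\alpha\ell}d\mu\bigr)=
\Bigl[\frac\alpha2\Bigl(|\nabla\ell|^2+\frac\ell\tau\Bigr)
+\Bigl(1-\frac\alpha2\Bigr)H\Bigr]e^{-\alpha\ell}d\mu .
\]
All terms are nonnegative. Integrating first in $\tau$ and then over $M$ gives
the first inequality.

Put $T'=T/\alpha^2$. Extending curves by the constant curve on $[T,T']$, we
find
\[
\ell(q,T')\le\alpha\,\ell(q,T)+\frac12\int_T^{T'}H(q,\tau)\,d\tau .
\]
Since $d\mu_{T'}=\exp\bigl(\int_T^{T'}H\,d\tau\bigr)d\mu_T$, it follows that
$e^{-\alpha\ell(\cdot,T)}d\mu_T\le e^{-\ell(\cdot,T')}d\mu_{T'}$. Now
integrate and use $\tV(T')\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
As in \cite{EKNT,Yo2}, we test the differential inequalities against functions
of $K$. We choose these so as to obtain one quantity which is monotone in both
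$r$ and $\tau$. For $r>0$ put $\lambda=r^{-n}$ and
\[
\Phi_r(x):=\int_0^x\Bigl(1-\frac\lambda y\Bigr)_+dy .
\]
As $r\to\infty$, the function $\Phi_r'(x)$ increases to $1$ and $\Phi_r(x)$
increases to $x$. Both vanish for $x\le\lambda$. For $x>\lambda$ we have
\begin{equation}\label{eq:Phi}
x^2\Phi_r''(x)=\lambda,\qquad x\Phi_r'(x)-\Phi_r(x)=\lambda\log(x/\lambda).
\end{equation}
Define
\begin{align*}
A_r(\tau)&:=\int_M\Phi_r(K)\,\phi\,d\mu_\tau,\\
e_r(\tau)&:=\lambda\int_{\{K>\lambda\}}
\bigl(|\nabla\ell|^2+H\log(K/\lambda)\bigr)\phi\,d\mu_\tau,\\
B(r,\tau)&:=A_r(\tau)+\int_0^\tau e_r(s)\,ds .
\end{align*}
By \eqref{eq:rho}, the first two integrands are compactly supported, locally
uniformly in $\tau$. Since $\ell\ge0$, we have $K\le\lambda$ for
$\tau\ge r^2/4\pi$. Thus
\begin{equation}\label{eq:B1}
B(r,\tau)=I^\phi(r)\qquad\text{for }\tau\ge r^2/4\pi .
\end{equation}

We first let $r\to\infty$. Put $\alpha=1-\kappa-\beta>0$. For $x\ge1$ we have
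$\max\{1,\log x\}\le x^{1-\kappa}/(1-\kappa)$. Hence for $s\le\tau$,
\[
e_r(s)\le\frac{N_\tau\lambda^\kappa}{1-\kappa}\,(4\pi s)^{-(1-\kappa)n/2}
\int_Me^{-\alpha\ell}(|\nabla\ell|^2+H)\,d\mu_s .
\]
Apply Lemma \ref{lem:int} on each interval $[2^{-j-1}\tau,2^{-j}\tau]$ and sum
the geometric series. The result is
\begin{equation}\label{eq:error}
\int_0^\tau e_r(s)\,ds\le C(n,\beta,\kappa)\,N_\tau\,(\tau/r^2)^{\kappa n/2}.
\end{equation}
Together with monotone convergence, this gives
\begin{equation}\label{eq:B2}
\lim_{r\to\infty}B(r,\tau)=\tV^\phi(\tau).
\end{equation}

Next we let $\tau\to0$. The curves $s\mapsto\exp^{g(0)}_p(\sqrt s\,y)$ show
that
\[
\ell\bigl(\exp^{g(0)}_p(\sqrt\tau\,y),\tau\bigr)\le|y|^2/4+o(1),
\]
locally uniformly in $y\in T_pM$. Also $\Phi_r(x)/x\to1$ as $x\to\infty$. So
the mass which $\Phi_r(K)\,d\mu_\tau$ gives to any neighbourhood of $p$ has
lower limit at least $1$. Since $\tV\le1$, this mass tends to $1$, and the
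mass of $K\,d\mu_\tau$ outside the neighbourhood tends to $0$. Choose $b>1$
with $b\beta<1$. By Lemma \ref{lem:int}, $\int K\phi^b\,d\mu_\tau$ stays
bounded. H\"older's inequality now gives
\begin{equation}\label{eq:B3}
\lim_{\tau\to0}A_r(\tau)=\phi(p,0).
\end{equation}

It remains to prove that $B$ is monotone. For almost every $\tau$, the linear
functionals
\begin{align*}
P_\tau(\xi)&:=-\int_M\bigl[(\dt K+HK)\xi+\la\nabla K,\nabla\xi\ra\bigr]d\mu_\tau,\\
Q_\tau(\xi)&:=-\int_M\bigl[\xi\,\dt\phi-\la\nabla\xi,\nabla\phi\ra\bigr]d\mu_\tau
\end{align*}
are nonnegative on compactly supported Lipschitz functions $\xi\ge0$. This
follows from \eqref{eq:sub} and the hypothesis on $\phi$. Therefore
\[
D_r(\tau):=P_\tau\bigl(\Phi_r'(K)\phi\bigr)+Q_\tau\bigl(\Phi_r(K)\bigr)
\]
is nonnegative and nondecreasing in $r$. When we expand it, the two terms
containing $\nabla\phi$ cancel. By \eqref{eq:Phi},
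\begin{align*}
-D_r&=\frac{dA_r}{d\tau}+\int_{\{K>\lambda\}}\Bigl[\Phi_r''(K)|\nabla K|^2
+H\bigl(K\Phi_r'(K)-\Phi_r(K)\bigr)\Bigr]\phi\,d\mu\\
&=\frac{dA_r}{d\tau}+e_r .
\end{align*}
The function $A_r$ is locally Lipschitz on $(0,\infty)$, so \eqref{eq:B3}
yields
\[
B(r,\tau)=\phi(p,0)-\int_0^\tau D_r(s)\,ds .
\]
Thus $B$ is at most $\phi(p,0)$ and is nonincreasing in each variable. By
\eqref{eq:B1} and \eqref{eq:B2}, the same holds for $I^\phi$ and $\tV^\phi$.
Moreover,
\[
\tV^\phi\Bigl(\frac{r^2}{4\pi}\Bigr)\le B\Bigl(r,\frac{r^2}{4\pi}\Bigr)
=I^\phi(r)\le B(r,\tau)\le\tV^\phi(\tau)+\int_0^\tau e_r(s)\,ds .
\]
With \eqref{eq:error}, this is \eqref{eq:I}. Letting $r\to\infty$ and then
$\tau\to\infty$ shows that the two limits agree.
\end{proof}

We turn to the entropies. The main point is that $\hat V$ is at least $\AV(g)$
at large times, whatever its initial data.

\begin{lem}\label{lem:compare}
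For all initial data of kind {\rm(ii)} we have $V_0\ge\AV(g)$.
\end{lem}

\begin{proof}
Fix $\delta>0$. Choose $\tau_1>\tau_0$ such that
$\sqrt\theta\le(1+\delta)\sqrt\tau$ for $\tau\ge\tau_1$. By \eqref{eq:HJ},
\[
\dt\hat L+\la\nabla\ell,\nabla\hat L\ra
=\sqrt\theta\,\bigl(H-|\nabla\hat\ell|^2+2\la\nabla\ell,\nabla\hat\ell\ra\bigr)
\le\sqrt\theta\,(H+|\nabla\ell|^2).
\]
Compare this with \eqref{eq:along} for $L$. We see that
$E:=\hat L-(1+\delta)L$ satisfies $\dt E+\la\nabla\ell,\nabla E\ra\le0$ almost
everywhere for $\tau\ge\tau_1$. So does $\xi=\min\{1,(E-A)_+\}$, for any
constant $A$.

Choose $A$ so large that $\int\xi K\,d\mu_{\tau_1}\le\delta$. By Lemma
\ref{lem:mono} in case (i),
\[
\int_{\{E\ge A+1\}}K\,d\mu_\tau\le\delta\qquad\text{for all }\tau\ge\tau_1 .
\]
Since $\theta/\tau\to1$, for large $\tau$ we have
$\hat\ell\le(1+2\delta)\ell+\delta$ on $\{E<A+1\}$. On this set, therefore,
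$(\theta/\tau)^{n/2}\hat K\ge(1-\delta-2\delta\ell)K$. Lemma \ref{lem:int} and
the inequality $\ell\le2e^{\ell/2}$ give $\int\ell K\,d\mu\le2^{n+1}$. Hence
\[
(\theta/\tau)^{n/2}\,\hat V(\tau)\ge\tV(\tau)-(2+2^{n+2})\delta
\]
for large $\tau$. Now use $\hat V\le V_0$, and let $\tau\to\infty$ and then
$\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
\emph{Step 1: $\log\AV(g)\le\nu(\tau_0)$ for all $\tau_0\ge0$.} We start from
a local minimizer of the entropy, as in \cite{Wa}, and follow geodesics to
infinity, in the spirit of \cite{Br}.

Fix $a>0$ and a relatively compact connected smooth domain $\Omega$, taking
$\Omega=M$ if $M$ is compact. Let $\omega$ be the infimum of $W_{\tau_0}(v,a)$
over all $v\in W_0^{1,2}(\Omega)$ of unit $L^2$ norm. By Rothaus \cite{Ro}
(see also \cite[Section 2]{Wa}), it is attained by a function
$v\in C(\bar\Omega)$ which is smooth and positive in $\Omega$ and vanishes on
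$\partial\Omega$. The Euler--Lagrange equation is
\[
-4a\Delta v+aHv-v\log v^2-\Bigl(n+\frac n2\log(4\pi a)\Bigr)v=\omega v .
\]
Define $f_0$ by $(4\pi a)^{-n/2}e^{-f_0}=e^\omega v^2$. Then this equation
becomes \eqref{eq:f0}, and $V_0=e^\omega$. Lemma \ref{lem:compare} gives
$\omega\ge\log\AV(g)$. Since $\Omega$ and $a$ are arbitrary, the claim follows.

\emph{Step 2: $\cN(T)\le\log\tV(T)$.} By \eqref{eq:Lbar} we may apply
\eqref{eq:super} to $S=4\tau\ell-2n\tau$. This gives $\int\ell\,dm_T\le n/2$.
We also have $\int e^{f-\ell}dm_T=\tV(T)$. The function $f(\cdot,T)$ is
bounded below because $u(\cdot,T)$ is bounded, and $f\le\ell+e^{f-\ell}$. So
$f\in L^1(m_T)$. By Jensen's inequality,
\[
\cN(T)\le\int_M(f-\ell)\,dm_T\le\log\tV(T).
\]

\emph{Step 3: $\cW(T)\le\cN(T)$.} We have to show that
\begin{equation}\label{eq:F}
\int_M(|\nabla f|^2+H)\,dm_T\le\frac n{2T}.
\end{equation}
We estimate the Fisher information by duality, an idea taken from \cite{HP1}.
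Let $\zeta\in C_c^\infty(M)$, define $\psi$ by \eqref{eq:psi} with
$\psi_0=T\zeta$, and put
\[
S:=2\tau\Delta\psi-|\nabla\psi|^2+\tau^2H-\frac{n\tau}2 .
\]
By \eqref{eq:evol} and Assumption \ref{as},
$\Box S\ge2|\nabla^2\psi+\tau h-\frac12g|^2\ge0$. The first two estimates of
Lemma \ref{lem:heat} show that $S$ is bounded below, since
$\tau^2H-4\Lambda\tau\sqrt H\ge-4\Lambda^2$. Also $S(p,0)\le0$. Thus
\eqref{eq:super} and an integration by parts give
\begin{equation}\label{eq:dual}
\int_M\bigl(2\la\nabla f,\nabla\zeta\ra-|\nabla\zeta|^2+H\bigr)dm_T\le\frac n{2T}.
\end{equation}
By approximation, this holds for all compactly supported Lipschitz $\zeta$.

Let $z=\min\{f-k,0\}$, which is bounded, and let
$\eta_j=\min\{1,(2-d_T(p,\cdot)/j)_+\}$. For $\zeta=\eta_j^2z$ and
$0<\delta<1$ we have, almost everywhere,
\[
2\la\nabla f,\nabla\zeta\ra-|\nabla\zeta|^2
\ge(1-\delta)\eta_j^2|\nabla z|^2-(4+4/\delta)\,z^2|\nabla\eta_j|^2 .
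\]
Insert this into \eqref{eq:dual}. Letting $j\to\infty$, $\delta\to0$ and
$k\to\infty$, in this order, proves \eqref{eq:F}.

\emph{Step 4: $\nu(T)\le\cW(T)$.} By Steps 2 and 3, the function
$|\nabla f|^2+H+|f|$ lies in $L^1(m_T)$. Let $v_j$ be $\eta_j\sqrt u$
normalized in $L^2(\mu_T)$. By dominated convergence,
$W_T(v_j,T)\to W_T(\sqrt u,T)=\cW(T)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Yokota \cite{Yo1} proved the statement for flows with Ricci curvature bounded
below, and we take his $\epsilon_n\in(0,1)$. It suffices to show that a
complete ancient Ricci flow with $\AV(g)>1-\epsilon_n$ is flat. Suppose that
it is not. We use Perelman's point selection \cite[\S10]{P}.

For each $j$ there is a point $(y,\sigma)$ with $Q:=|\Rm|(y,\sigma)>0$ such
that $|\Rm|\le4Q$ on
\[
P:=\bigl\{(x,\tau):\ \sigma\le\tau\le\sigma+jQ^{-1},\
\rho(x,\tau)\le\rho(y,\sigma)+j^2Q^{-1/2}\bigr\}.
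\]
Otherwise we could move from point to point, quadrupling the curvature at each
step while $\tau$ and $\rho$ stay bounded. This contradicts the properness of
$\rho$.

By \cite[Lemma 8.3(b)]{P}, we have $\dt\rho\le C_nQ^{1/2}$ at those points of
$P$ where $\rho\le\rho(y,\sigma)+(j^2-1)Q^{-1/2}$. Hence for large $j$,
\[
B_\sigma(y,jQ^{-1/2})\times[\sigma,\sigma+jQ^{-1}]\subset P .
\]
Since $\nu(\sigma)\ge\log\AV(g)>-\infty$, the argument of \cite[\S4]{P} bounds
$Q^{n/2}\mu_\sigma(B_\sigma(y,Q^{-1/2}))$ from below, independently of $j$. By
Hamilton's compactness theorem, the pointed flows $(M,Qg(\sigma+\tau/Q),y)$
subconverge as $j\to\infty$ to a complete nonflat ancient solution $g_\infty$
with $|\Rm|\le4$.

The inequality $\nu\ge\log\AV(g)$ is scale invariant and involves only
compactly supported functions, so it passes to $g_\infty$. By Theorem
\ref{main0}, $\AV(g_\infty)\ge\AV(g)>1-\epsilon_n$. This contradicts Yokota's
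theorem.
\end{proof}

Finally, let $(M,g,f_s)$ be a complete gradient shrinking Ricci soliton,
normalized by $\Ric+\nabla^2f_s=g/2$ and $R+|\nabla f_s|^2=f_s$. Its Gaussian
density is $\Theta=(4\pi)^{-n/2}\int e^{-f_s}d\mu$. It generates a complete
ancient solution with $g(0)=g$, whose time slices are homothetic to $g$
\cite{Zh}. Li and Wang \cite{LW} proved that $\nu(g)=\log\Theta$. Theorem
\ref{main0} therefore removes the curvature bound from the last corollary of
\cite{Yo2}.

\begin{cor}
On the ancient solution generated by any complete gradient shrinking Ricci
soliton, $\lim_{\tau\to\infty}\tV(\tau)=\lim_{r\to\infty}I(r)=\Theta$ for
every base point.
\end{cor}

\begin{rem}
\begin{enumerate}
\item The proof of Theorem \ref{thm:dist} uses ancientness only through
$H\ge0$. On a finite time interval with $H\ge-k$, where $k\ge0$, it applies
with $H+k$ in place of $H$. It then gives \eqref{eq:dist} with $\ell+k\tau/3$
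in place of $\ell$. So on every complete Ricci flow with scalar curvature
bounded below, minimal $\cL$-geodesics exist, and they stay in a compact set
when their endpoints do. This is the $\cL$-completeness assumed in \cite{CZ}.
\item We do not know whether the growth condition \eqref{eq:growth} on the
weight can be omitted from Theorem \ref{thm:I}. It holds automatically for
$\phi\equiv1$, so it places no restriction on Theorem \ref{main0}.
\end{enumerate}
\end{rem}

\end{document}
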